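\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathcal C}
\newcommand{\ch}{\rightsquigarrow}

\title{Engulfing and dense surfaces in 3--manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A closed orientable aspherical 3--manifold contains a $\pi_1$--injective immersed closed surface which lifts to no proper finite cover if and only if it is not geometric and contains some $\pi_1$--injective closed surface of negative Euler characteristic. A finitely generated 3--manifold group has the engulfing property if and only if it is subgroup separable.
\end{abstract}

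\section{Introduction}

\begin{definition}
The \textbf{closure} $\overline H$ of a subgroup $H$ of a group $G$ is the intersection of all finite index subgroups containing it. We call $H$ \textbf{separable} if $\overline H=H$ and \textbf{dense} if $\overline H=G$. The group $G$ is \textbf{LERF} if its finitely generated subgroups are separable, and has the \textbf{engulfing property} if none of its proper finitely generated subgroups is dense.
\end{definition}

For a $\pi_1$--injective surface in a 3--manifold, separability and density are opposite extremes. A separable surface can be lifted to an embedding in a finite cover \cite{Sc}, while a dense one cannot be lifted to any proper finite cover. Long \cite{Lo} proposed engulfing as a first step towards separability, and Niblo and Wise \cite{NW} showed that this step can fail. They found a dense free subgroup in the group of Burns, Karrass and Solitar. They also proved that the non-separable surface of Rubinstein and Wang \cite{RW} lifts to only finitely many covers, so that it is dense in the largest of them.

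Separability has since been understood completely. Liu \cite{Liu} and Sun \cite{S2} extended the criterion of \cite{RW} to all surface subgroups and to all finitely generated subgroups respectively. Sun \cite{S1}, completing work of Scott, Niblo--Wise, Wise and Agol, showed that a compact orientable irreducible 3--manifold with empty or toral boundary has LERF fundamental group exactly when it is geometric. These results do not decide engulfing. A subgroup which is not separable in some small part of a group is not separable in the whole, but a dense subgroup has to map onto every finite quotient of the whole. In the hyperbolic case Lafont, Rao and Sun \cite{LRS} have recently shown that each finite quotient is the image of a surface subgroup. There the surface must vary with the quotient.

In this paper we determine when each of the two phenomena of \cite{NW} occurs, in the manifold itself rather than in a finite cover. Theorem~\ref{special} gives a dense orientable surface in every non-geometric manifold of the kind just described, other than a closed graph manifold. Some closed graph manifolds have no $\pi_1$--injective closed surface of negative Euler characteristic, and Neumann \cite{Ne} has classified them. Theorem~\ref{closed} shows that all the other non-geometric ones contain a dense surface, and says when it can be taken orientable. Finally Theorem~\ref{free} shows that every finitely generated 3--manifold group which is not LERF has a dense free subgroup of finite rank. Thus engulfing and LERF are equivalent for these groups.

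The surfaces are assembled from virtual fibres of the geometric blocks. We use a non-separable subgroup to build a surface with many boundary circles which no finite cover can tell apart. We then join two copies of it by strings of virtual fibres, one for each generator of the group.

\section{The assembly of horizontal surfaces}

In Sections 2--5, unless stated otherwise, $M$ is a compact, connected, oriented, irreducible, non-geometric 3--manifold with empty or toral boundary, and $G=\pi_1(M)$. We write $M_K$ for the cover corresponding to $K<G$.

The tori and Klein bottles of the geometric decomposition cut $M$ into \emph{blocks}, each of which is hyperbolic or is Seifert fibred over a hyperbolic orbifold. Let $T$ be the dual tree in the universal cover. Its edges are oriented, and $\bar e$ denotes the reverse of $e$. Write $G_v$ for the stabiliser of a vertex and $A_e\cong\Z^2$ for that of an edge. Every vertex has infinite valence. A non-trivial element fixing two edges at a vertex is a power of the Seifert fibre there, and neighbouring Seifert fibres are independent. So no non-trivial element fixes a path of length three. The \emph{half-tree} $U_e$ is the set of vertices on the terminal side of $e$.

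A \emph{state} is a pair $s=(e,a)$ with $1\ne a\in A_e$. We put
\[
gs=(ge,gag^{-1}),\qquad s^m=(e,a^m),\qquad \bar s=(\bar e,a^{-1}).
\]

A \emph{virtual fibre} is a connected fibre of a fibration over the circle of a finite cover of a block. We use the same name for its fundamental group $F<G_v$. This is a non-abelian free group of finite rank, and is the kernel of a map $\phi_F$ from a finite index subgroup of $G_v$ onto $\Z$. Its finite index subgroups are again virtual fibres, because a power of the monodromy lifts.

For each edge $e$ issuing from $v$, the map $\phi_F$ determines a non-zero homomorphism $A_e\to\Q$, and $F\cap A_e$ is infinite cyclic. An orientation of the fibre selects a generator $\partial_eF$, and we call the pairs $(e,\partial_eF)$ the \emph{states of $F$}. The $F$--orbits of edges issuing from $v$ correspond to the boundary circles of the fibre which do not lie over $\partial M$. For $e\ne e'$ the elements $\partial_eF$ and $\partial_{e'}F$ do not commute, so they freely generate a free group.

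\begin{lemma}\label{adapt}
Let $F<G_v$ be an oriented virtual fibre, let $e_1,\dots,e_n$ issue from $v$, and let $m_1,\dots,m_n\ge1$. Suppose that the elements $(\partial_{e_i}F)^{m_i}$ freely generate a free group of rank $n$. Then $F$ has a finite index subgroup $F'$ such that $\partial_{e_i}F'=(\partial_{e_i}F)^{m_i}$ and the $e_i$ lie in distinct $F'$--orbits.
\end{lemma}

\begin{proof}
By Hall's theorem \cite{Ha} these elements are part of a basis of a finite index subgroup $F'$. In $F'$ none of them is a proper power and no two are conjugate.
\end{proof}

A \emph{patch} is a compact connected surface immersed in $M$, made from finitely many virtual fibres, its \emph{pieces}, by gluing some of their boundary circles in pairs across the decomposition surfaces. The unglued circles not on $\partial M$ are \emph{free}. A patch with no free circles is a \emph{horizontal surface}.

Choose a lift of a patch to the universal covers. A lifted piece has just one boundary line in each adjacent plane, so the dual tree of the patch maps locally injectively, and hence injectively, to $T$. As the pieces are $\pi_1$--injective, so is the patch. If $X<G$ is its group we write $T_X$ for the image subtree. For $v\in T_X$ the piece at $v$ has group $X\cap G_v$. The free circles correspond to the $X$--orbits of edges leaving $T_X$, and are represented by states of the pieces on these edges.

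We take all boundary circles to be geodesic in fixed flat metrics on the decomposition surfaces. Suppose that two distinct free circles are represented by states $s$ and $s'$, and that $gs'=\bar s^{\,\pm1}$. Then the line over the first circle and the $g$--translate of the line over the second are parallel lines in one plane. They have the same stabiliser and are approached from opposite sides. By sliding one to the other through a collar we may \emph{glue the circles by $g$}. The new patch has group $\langle X,g\rangle$ if both circles lay on a patch with group $X$. It has group $\langle X,gX'g^{-1}\rangle$ if they lay on two patches with groups $X$ and $X'$. The gluing respects orientations when the sign is positive.

Call a virtual fibre \emph{usable} if it is a piece of some horizontal surface, and a patch usable if all its pieces are. Since surface groups are LERF \cite{Sc}, finite index subgroups of usable virtual fibres are usable. The following is the familiar matching argument.

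\begin{lemma}\label{complete}
Every usable patch is a subsurface of a horizontal surface. If the patch is oriented then the surface may be taken compatibly oriented.
\end{lemma}

\begin{proof}
Suppose first that the patch is oriented. For each piece choose a separate horizontal surface containing it. After passing to a double cover we may orient this surface compatibly. Cut all these surfaces into their pieces, and let the \emph{type} of a free circle be the $G$--orbit of its state. The types $\tau$ and $\bar\tau$ occur equally often, and $\tau$ occurs an even number of times if $\tau=\bar\tau$. This remains true of the free circles after we reassemble the given patch from its pieces. So they can all be glued in pairs, and we take the component containing the patch. For an unoriented patch, identify the types of $s$ and $s^{-1}$ and argue in the same way.
\end{proof}

Write $s\to s'$ if $\bar s$ and $s'$ are distinct states of a usable oriented virtual fibre. Write $s\ch s'$ if there is a \emph{chain} of one or more such steps from $s$ to $s'$. This relation is transitive and $G$--invariant. It implies $s^{-1}\ch s'^{-1}$ and, by Lemma~\ref{adapt},
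\begin{equation}\label{powers}
s^m\ch s'^{\,n}\qquad\text{for all } m,n\ge1.
\end{equation}
By the same lemma the two states in each step may be taken to represent different circles. A chain therefore gives an oriented usable patch, whose pieces are glued in a row, with distinct free circles represented by $\bar s$ and $s'$.

By a \emph{horizontal group} we mean the group $H$ of an oriented horizontal surface, together with its orientation; $-H$ has the opposite orientation. Since $T_H=T$, the pieces give $H$ one state on each edge, and if $s$ is a state of $H$ then so is $\bar s$. Two horizontal groups \emph{touch} if their states on some edge have a common positive power. The equivalence classes generated by touching will be called \emph{families}. The group $G$ permutes the families by conjugation, and for a family $\C$ we put
\[
G_\C=\{g\mid g\C=\C\},\qquad G_\C^{\pm}=\{g\mid g\C=\pm\C\}.
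\]

\begin{lemma}\label{mix}
Let $s$ and $s'$ be states of members of one family, and let $K<G$ have finite index. Then $s\ch ks'$ for some $k\in K$.
\end{lemma}

\begin{proof}
Let $H$ be a horizontal group, $U$ a half-tree and $e'$ an edge. We first observe that
\begin{equation}\label{push}
xU_{e'}\subsetneq U\quad\text{for some }x\in H\cap K.
\end{equation}
Indeed $H\cap K$ acts cocompactly on $T$, so it moves the initial vertex of $e'$ to some $u\in U$. All but one of the edges issuing from $u$ have half-tree properly contained in $U$, and $H\cap K\cap G_u$, being non-abelian, fixes no edge.

If $s$ and $s'$ are the states of $H$ on $e$ and $e'$, take $U=U_e$. The pieces of $H$ along the geodesic from $e$ to $xe'$ give $s\ch xs'$. In general apply this to each member of a sequence of touching groups, translate the resulting chains by elements of $K$, and concatenate them using \eqref{powers}.
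\end{proof}

\begin{lemma}\label{generate}
Let $s$ be a state of a member of a family $\C$. Then $G_\C$ has finite index in $G$ and lies in the subgroup generated by $\{g\mid s\ch gs\}$. Likewise $G_\C^\pm$ lies in the subgroup generated by $\{g\mid s\ch gs\text{ or }s\ch gs^{-1}\}$.
\end{lemma}

\begin{proof}
Let $s$ be the state of $H\in\C$ on $e$, and put $L=\langle H,A_e\rangle$. Since $A_e$ fixes $s$ we have $L<G_\C$. If $L$ contains a finite index subgroup of an edge group at $v$, then it contains the virtual fibre $F=H\cap G_v$ and an element on which $\phi_F\neq0$. So it contains a finite index subgroup of $G_v$. By induction along $T$ this holds at every vertex. As $L$ has finitely many orbits of vertices, it has finite index in $G$.

Let $\Gamma$ be generated by $\{g\mid s\ch gs\}$. This set is non-empty and invariant under right multiplication by $A_e$, so $A_e<\Gamma$. Next let $h\in H$ and $U=U_e$. If $U$ meets $h^{-1}U$ then, since vertices have infinite valence, the intersection contains a half-tree. By \eqref{push} there is $x\in H$ with $xU\subsetneq U$ and $hxU\subsetneq U$. Then $s\ch xs$ and $s\ch hxs$, so $h\in\Gamma$. This applies to an element $f\in H$ which fixes the terminal vertex of $e$ but not $e$. For such an $f$ every vertex lies in $U\cup fU$. Hence for arbitrary $h\in H$ one of $h^{-1}U$ and $(hf)^{-1}U$ meets $U$, and again $h\in\Gamma$.

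Thus $\Gamma$ contains $L$ and has finite index. If $g\C=\pm\C$ then $gs^{\pm1}$ is a state of a member of $\C$. Lemma~\ref{mix} gives $k\in\Gamma$ with $s\ch kgs^{\pm1}$, and both assertions follow.
\end{proof}

\section{The spirals of Rubinstein and Wang}

Consider a chain $s\ch\gamma s$ with edges $e_0,e_1,\dots,e_m=\gamma e_0$ and virtual fibres $F_i<G_{v_i}$, $1\le i\le m$. Choose non-zero rational multiples $\phi_i$ of the $\phi_{F_i}$ so that $\phi_i$ and $\phi_{i+1}$ agree on $A_{e_i}$. Then there is a non-zero rational $\lambda$ with
\[
\phi_m(\gamma\alpha\gamma^{-1})=\lambda\,\phi_1(\alpha)\qquad(\alpha\in A_{e_0}).
\]
It is unchanged when the $F_i$ are replaced by finite index subgroups. We call a family \emph{spiral} if there is such a chain with $|\lambda|\ne1$ in which $s$ is a positive power of a state of one of its members.

The number $\lambda$ is the invariant of \cite{RW}, called spirality in \cite{Liu,S2}. The non-separability in the next lemma is a case of the main theorem of \cite{S2}, but we give a direct proof.

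\begin{lemma}\label{nonsep}
Some member of a spiral family contains the group $X$ of a patch such that $T_X\ne T$ and $X$ is not separable in $G$.
\end{lemma}

\begin{proof}
Take a chain as above with $|\lambda|\ne1$. Use Lemma~\ref{adapt} to square all its states and to put $\bar e_{i-1}$ and $e_i$ in distinct $F_i$--orbits. For $i=1$ we can also arrange a third orbit of edges: if $a=\partial_{\bar e_0}F_1$ and $b=\partial_{e_1}F_1$, apply the lemma to $a^2$, $b^2$ and $ab^2a^{-1}$. Now glue the two ends of the chain by $\gamma$. We obtain an oriented usable patch with a free circle, whose group $X$ contains $\gamma$. By Lemma~\ref{complete}, $X$ lies in a member of the family. The edges of $T_X$ issuing from $v_i$ form exactly two $F_i$--orbits.

Suppose that $X$ is separable. Let $\mathcal F$ be the set of $G$--conjugates of $F_1,\dots,F_m$. Each vertex is fixed by only finitely many members of $\mathcal F$, and there are finitely many $X$--orbits of vertices within distance one of $T_X$. So there is a finite index subgroup $L>X$ such that any member of $\mathcal F$ which fixes one of these vertices and lies in $L$ also lies in $X$. Its vertex then belongs to $T_X$, since a non-abelian group fixes no edge.

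Let $l\in L\cap G_{v_i}$. The choice of $L$, applied to $l^{\pm1}F_il^{\mp1}$, shows that $l$ normalises $F_i$. Applied to $l(X\cap G_w)l^{-1}$, for a neighbour $w\in T_X$ of $v_i$, it shows that $lw\in T_X$. Thus $L\cap G_{v_i}$ permutes the two $F_i$--orbits of edges of $T_X$ issuing from $v_i$. The subgroup preserving each of them is
\[
N_i=F_i(L\cap A_{e_{i-1}})=F_i(L\cap A_{e_i}).
\]
Since $N_i/F_i$ is abelian, $\phi_i$ extends from a finite index subgroup to a homomorphism $N_i\to\Q$ killing $F_i$. Hence $\phi_i(L\cap A_{e_{i-1}})=\phi_i(L\cap A_{e_i})$. As $\gamma\in L$ we obtain
\[
\phi_1(L\cap A_{e_0})=\phi_m(L\cap A_{e_m})=\lambda\,\phi_1(L\cap A_{e_0}).
\]
This subgroup of $\Q$ is infinite cyclic, so $|\lambda|=1$, a contradiction.
\end{proof}

We now turn non-separability into a supply of circles which finite covers cannot distinguish. It is important that $s$ does not depend on $n$.

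\begin{lemma}\label{twins}
Let $\C$ be a spiral family. There are an element $y\in G$ and a state $s$ of a member of $\C$ with the following property. For each $n$ there is an oriented usable patch, with group $X_n$, such that $y\in\overline{X_n}$ and $ys,y^2s,\dots,y^ns$ represent distinct free circles.
\end{lemma}

\begin{proof}
Take $X<H\in\C$ from Lemma~\ref{nonsep}, and write $[u]$ for the geodesic from $T_X$ to a vertex $u$. We claim that there are $g\in\overline X$ and a vertex $u$ such that
\[
w=gu\notin T_X\cup X[u].
\]
If $\overline X$ does not preserve $T_X$, we can take $u\in T_X$. Otherwise take any $g\in\overline X-X$ and any $u$ at distance three from $T_X$. Then $gu$ is also at distance three, so if the claim failed we would have $gu=xu$ with $x\in X$. But then $x^{-1}g$ would fix the path $[u]$ and be trivial.

The graph $\Delta=X\backslash(T_X\cup X[u]\cup X[w])$ is finite. The image of $w$ has valence one in $\Delta$, and lies outside the image of $T_X\cup[u]$. In a surface group the product of two finitely generated subgroups is closed in the profinite topology \cite{Ni}. Applying this to $X$ and the vertex and edge stabilisers in $H$, we find a finite index subgroup $H'<H$ containing $X$ such that $\Delta$ embeds in $H'\backslash T$. This last graph is dual to the pieces of the horizontal surface of $H'\in\C$.

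Delete from $\Delta$ the image of $w$ and its edge. The pieces corresponding to the remaining vertices, glued along the circles corresponding to the remaining edges, form an oriented usable patch. Its group $X'$ contains $X$ and $H'\cap G_u$. It has a free circle represented by $\bar s$, where $s=(e,a)$ is the state of $H'$ on the edge $e$ issuing from $w$ towards $T_X$.

Both $F=H'\cap G_w$ and $F'=g(H'\cap G_u)g^{-1}$ are virtual fibres in $G_w$, and $F'<\overline{X'}$. Their intersection contains the commutator subgroup of a finite index subgroup of $G_w$, so it is non-abelian. The centraliser of $a$ in $F$ is cyclic, so we may choose $y\in F\cap F'$ not commuting with $a$. The elements $\partial_{y^je}F=y^jay^{-j}$, $0\le j\le n$, freely generate a free group. By Lemma~\ref{adapt} there is a finite index subgroup of $F$ for which $s,ys,\dots,y^ns$ represent distinct circles. Glue the first of these, by the identity, to the circle represented by $\bar s$.
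\end{proof}

\begin{lemma}\label{dense}
Let $\C$ be a spiral family. There is an orientable horizontal surface whose group has closure containing $G_\C$, and a horizontal surface whose group has closure containing $G_\C^\pm$.
\end{lemma}

\begin{proof}
Take $y$ and $s$ from Lemma~\ref{twins}. By Lemma~\ref{generate} the group in question is finitely generated, and lies in a subgroup $\langle l_2,\dots,l_n\rangle$ with $s\ch l_js^{\epsilon_j}$ and $\epsilon_j=\pm1$. For $G_\C$ we can take every $\epsilon_j=1$. Put $l_1=1$ and $\epsilon_1=1$. Lemma~\ref{mix} gives $t\in G$ with $s\ch t\bar s$, and hence chains
\[
y^js\ \ch\ y^jl_jt\,\bar s^{\,\epsilon_j}\qquad(1\le j\le n).
\]

Take two copies of the patch with group $X_n$. Attach the $j$th chain to the $j$th free circle of the first copy. Then glue its far end to the $j$th free circle of the second copy by
\[
z_j=y^jl_jty^{-j}.
\]
More precisely, the first of these gluings translates the lift of the second copy by $z_1$, and the others are then made by $z_jz_1^{-1}$. The result is a usable patch, which is oriented if every $\epsilon_j=1$. Its group $Y$ contains $X_n$, $z_1X_nz_1^{-1}$ and each $z_jz_1^{-1}$.

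Therefore $\overline Y$ contains $y$ and $z_1yz_1^{-1}=y(tyt^{-1})y^{-1}$, so it contains $tyt^{-1}$. Since
\[
z_jz_1^{-1}=y^j\,l_j\,(tyt^{-1})^{1-j}\,y^{-1},
\]
it contains every $l_j$. Now apply Lemma~\ref{complete}.
\end{proof}

\section{The virtually special manifolds}

In this section $M$ is not a closed graph manifold. By theorems of Przytycki and Wise \cite{PW1,PW2}, a finite index subgroup of $G$ embeds in a finitely generated right-angled Artin group.

Let $V(G)$ be the direct limit of the groups $H^1(K;\Q)$ over the finite index subgroups $K<G$. A class $\phi\in V(G)$ can be evaluated on any element, by $\phi(g)=\phi(g^n)/n$ for suitable $n$. We write $\phi_e\in A_e^*=\operatorname{Hom}(A_e,\Q)$ for its restriction to $A_e$. Call $\phi$ \emph{fibred} if a positive multiple is induced by a fibration of some $M_K$ over the circle. The fibred classes are open in each $H^1(K;\Q)$ \cite{Th}. By Agol's criterion \cite{Ag}, which applies to groups virtually embedding in right-angled Artin groups, every class is a limit of fibred classes in some $H^1(K;\Q)$.

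We need to vary a class independently on two edge groups. Related independence results for convex elements of special groups are due to Shepherd \cite{Sh}.

\begin{lemma}\label{indep}
If $a,b\in G$ and $\phi(a)=\phi(b)$ for all $\phi\in V(G)$, then $a^n=b^n$ for some $n\geq1$.
\end{lemma}

\begin{proof}
After passing to powers and restricting classes, we may replace $G$ by a right-angled Artin group $\Lambda$. The terms $\Lambda_k$ of its lower central series have trivial intersection, and each $\Lambda/\Lambda_k$ is torsion free \cite{DK}.

We first show that $\langle c\rangle E$ is profinitely closed whenever $c\in\Lambda$ and $\rho\colon\Lambda\to E$ is a retraction. An element $z$ lies in $E\Lambda_k$ exactly when $\rho(z)\equiv z$ modulo $\Lambda_k$, so $\bigcap_k E\Lambda_k=E$. Let $z$ be in the closure of $\langle c\rangle E$. Products of two subgroups of a polycyclic group are closed \cite{LW}, so $z\in c^{n_k}E\Lambda_k$ for some integers $n_k$. If $c\in E$ then $z\in E$. Otherwise $c\notin E\Lambda_k$ for large $k$. Since roots are unique in $\Lambda/\Lambda_k$, no non-zero power of $c$ then lies in $E\Lambda_k$. Hence $n_k$ is eventually constant, and $z\in\langle c\rangle E$.

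For each standard generator $x$, let $T_x$ be the tree of the HNN splitting of $\Lambda$ with stable letter $x$, and let $o_x$ be its base vertex. Its edge stabilisers are retracts. Suppose that $a$ is hyperbolic on $T_x$, and let $d$ be an edge of its axis. The axis of an element $c$ is a finite union of $\langle c\rangle$--orbits of edges. By the previous paragraph there is a finite index normal subgroup $K$ such that $Kd$ meets the axis of $a$ only within $\langle a\rangle d$. If $b$ has an axis not containing $d$, we can also make $Kd$ miss that axis.

Counting crossings of $Kd$ with sign defines a class $\phi$ with $\phi(a)\ne0$. Thus $\phi(b)\ne0$, so $b$ is hyperbolic and its axis contains $d$. As $d$ was arbitrary the axes coincide. The ratio of the signed translation lengths is then $\phi(a)/\phi(b)=1$.

By symmetry, on each $T_x$ either both elements are elliptic or they act identically on a common axis. In both cases $a^no_x$ and $b^no_x$ stay a bounded distance apart. The word length of $z\in\Lambda$ is $\sum_x\operatorname{dist}(o_x,zo_x)$, so $a^{-n}b^n$ takes only finitely many values. A repetition gives the result.
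\end{proof}

The method of producing spirality by perturbing a fibration, which we use next, comes from \cite{Liu,S1}.

\begin{lemma}\label{fibred}
There is a spiral family $\C$ with $G_\C=G$.
\end{lemma}

\begin{proof}
A fibration of $M_K$ can be isotoped so that it restricts to a fibration of each block. A fibred class $\phi$ therefore gives a horizontal group $H_\phi$, well defined up to finite index and oriented by $\phi$ and the orientation of $M$. If $\psi_e$ is a positive multiple of $\phi_e$ for some $e$, then $H_\psi$ touches $H_\phi$.

Fix edges $e,e'$ with $U_{e'}\subsetneq U_e$, far enough apart that $A_e\cap A_{e'}=1$. The map
\[
r\colon V(G)\to A_e^*\oplus A_{e'}^*,\qquad r(\phi)=(\phi_e,\phi_{e'}),
\]
is onto. Otherwise there would be $a\in A_e$ and $b\in A_{e'}$, not both trivial, on which all classes agree, contrary to Lemma~\ref{indep}. So $r$ is already onto on $H^1(K;\Q)$ for all small enough $K$, and the image $\Omega$ of the fibred classes is open and dense.

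For fibred $\phi$ choose a product neighbourhood $O_\phi\times O'_\phi\subset\Omega$ of $r(\phi)$. Let $\psi$ be fibred with $\psi_e\in O_\phi$. A fibred class with image $(\psi_e,\phi_{e'})$ gives a group touching both $H_\psi$ and $H_\phi$, so these lie in one family. The same holds if $\psi_{e'}\in O'_\phi$. Given two fibred classes $\phi$ and $\chi$, density provides a fibred $\psi$ with $r(\psi)\in O_\phi\times O'_\chi$. Hence all the groups $H_\phi$ lie in a single family $\C$, which is $G$--invariant.

Finally choose fibred classes with $r(\psi)=(\phi_e,\lambda\phi_{e'})$, where $\lambda>1$. By \eqref{push} there is $h\in H_\phi$ with $hU_e\subsetneq U_{e'}$. Follow the pieces of $H_\psi$ from $e$ to $e'$, and then those of $H_\phi$ from $e'$ to $he$. By \eqref{powers} this gives a chain $s\ch hs$, where $s$ is a positive power of the state of $H_\phi$ on $e$. We may use $\psi$ for the functionals on the first part and $\lambda\phi$ on the second. For $\alpha\in A_e$ we have $\lambda\phi(h\alpha h^{-1})=\lambda\psi(\alpha)$, so $\C$ is spiral.
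\end{proof}

Lemmas~\ref{dense} and~\ref{fibred} together give:

\begin{theorem}\label{special}
Let $M$ be a compact, connected, orientable, irreducible, non-geometric 3--manifold with empty or toral boundary, which is not a closed graph manifold. Then there is a proper $\pi_1$--injective immersion of a compact connected orientable surface into $M$ which lifts to no connected finite cover of degree greater than one. The surface is closed if $M$ is closed.
\end{theorem}

\section{The closed graph manifolds}

Now let $M$ be a closed graph manifold. Call a finite index normal subgroup $K<G$ \emph{good} if each block of $M_K$ is a product $\Sigma_v\times S^1$, with $\Sigma_v$ orientable of positive genus, and each decomposition surface is a torus joining two different blocks. It is standard that good subgroups exist (see \cite{KL,Ne}), and these conditions pass to further finite covers.

Fix a good $K$, and let $f_v$ denote the Seifert fibre of the block $v$ of $M_K$. A \emph{curve} on a decomposition torus $Z$ is a non-zero element of $H_1(Z;\Q)$ up to sign. A finite list of curves is \emph{balanced} if it satisfies two conditions:
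\begin{itemize}
\item there is a curve on every torus, and no curve is parallel to an adjacent Seifert fibre;
\item for each $v$ the curves on the boundary of $\Sigma_v\times S^1$, oriented to have positive degree over $\partial\Sigma_v$, sum to zero in $H_1(\Sigma_v\times S^1;\Q)$.
\end{itemize}
The circles of a horizontal surface in $M_K$ form a balanced list, and a union of balanced lists is balanced.

Conversely, as in \cite[Lemma 3.1]{Ne}, a balanced list gives a horizontal surface. Scale it to be integral and take two copies of each curve. An orientable surface $\Sigma$ of positive genus has a connected cover of degree $d$ with any prescribed partitions of $d$ over its boundary circles, provided that the total number of parts is congruent to $d\chi(\Sigma)$ modulo two \cite[Lemma 3.2]{Ne}. So there is a connected cover $P_v\to\Sigma_v$ with one boundary circle of the right degree for each curve. The required degrees in the $S^1$ direction sum to zero, so they are realised by a map $P_v\to S^1$. Its graph is a virtual fibre. These graphs glue to a horizontal surface with a single piece in each block.

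The next lemma adapts the calculation of Neumann \cite{Ne}.

\begin{lemma}\label{neumann}
Let $J<K$ be the group of a closed orientable surface of genus at least two. Either $J$ is the group of a horizontal surface, or $M_K$ contains a non-orientable horizontal surface.
\end{lemma}

\begin{proof}
For a boundary torus $Z$ of the block $v$, let $w=w(Z)$ be the block on its other side and put $b_Z=|f_v\cdot f_w|$. Let $m_Z=\pm f_w/b_Z$ have degree one over $\partial\Sigma_v$, and define $k_v$ by $\sum_Zm_Z=-k_vf_v$ in the homology of the block. A curve on $Z$ of positive degree has the form
\[
c=|c\cdot f_v|\,m_Z+\epsilon_v(c)\,\frac{|c\cdot f_w|}{b_Z}\,f_v,\qquad\epsilon_v(c)=\pm1 .
\]
The sign $\epsilon_v$ takes opposite values on the two open intervals of slopes bounded by $f_v$ and $f_w$. Such curves sum to zero in the block exactly when, for some number $a_v$,
\begin{equation}\label{balance}
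\sum_{c\subset Z}|c\cdot f_v|=a_v\ \text{ for each }Z,\qquad
k_va_v=\sum_Z\sum_{c\subset Z}\epsilon_v(c)\frac{|c\cdot f_{w(Z)}|}{b_Z}.
\end{equation}
Let $B$ be the symmetric matrix with $B_{vv}=-|k_v|$ and with $B_{vw}=\sum 1/b_Z$, summed over the tori joining $v$ to $w$.

By \cite[Lemma 3.3]{RW} the surface of $J$ can be homotoped to meet each block in vertical annuli and surfaces transverse to the Seifert fibres. The latter are virtual fibres. Let $a_v\ge0$ be their total degree over $\Sigma_v$. Their boundary curves satisfy \eqref{balance}, so
\[
|k_v|a_v\le\sum_Za_{w(Z)}/b_Z .
\]
That is, $Ba\ge0$ in each coordinate. If there are no vertical annuli then the surface is horizontal. A vertical annulus in the block $v$ makes the inequality at $v$ strict, since its boundary contributes to some $a_{w(Z)}$ but not to the sum in \eqref{balance}.

In that case let $p$ be a positive Perron--Frobenius eigenvector of $B$. Its eigenvalue is positive, because $p\cdot Ba>0$. After perturbing $p$ we have a positive rational vector with $Bp>0$ in each coordinate, so that
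\[
\theta_v=\frac{k_vp_v}{\sum_Zp_{w(Z)}/b_Z}\in(-1,1).
\]
On a torus joining $v$ to $w$ take two curves, one in each interval of slopes, determined by
\[
|c\cdot f_w|=\tfrac12p_w\bigl(1+\epsilon_v(c)\theta_v\bigr),\qquad
|c\cdot f_v|=\tfrac12p_v\bigl(1+\epsilon_w(c)\theta_w\bigr).
\]
These satisfy \eqref{balance} with $a_v=p_v$, so they give a horizontal surface. The product $(c\cdot f_v)(c\cdot f_w)$ has opposite signs on the two curves. Hence the pieces $P_v$ and $P_w$ are glued along one of them in a way that respects orientations and along the other in a way that does not. The surface is non-orientable.
\end{proof}

\begin{lemma}\label{graph}
Suppose that $G$ contains the group of a closed surface of negative Euler characteristic. Then there is a spiral family $\C$ with $G_\C^\pm=G$. If $G_\C\ne G$, then $G_\C$ contains every subgroup of $G$ isomorphic to the group of a closed orientable surface of genus at least two.
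\end{lemma}

\begin{proof}
By Lemma~\ref{neumann} there is a balanced list in a good cover. Take two copies of it, and replace one pair of equal curves $c,c$ by $c+\delta,c-\delta$, where $\delta$ is small and not parallel to $c$. The list is still balanced. The two new curves lie in the same interval of slopes, so the pieces $P_v,P_w$ of the resulting surface, glued along one circle of each of these two slopes, form an orientable patch. The loop through these two circles gives a chain $s\ch\gamma s$ of two steps.

A non-zero functional $\phi$ killing a curve $c'$ satisfies $|\phi(f_w)/\phi(f_v)|=|c'\cdot f_w|/|c'\cdot f_v|$. Thus $|\lambda|$ is the quotient of the values of this ratio at $c+\delta$ and $c-\delta$. The ratio is injective on each interval of slopes, so $|\lambda|\ne1$. By Lemma~\ref{complete} there is a spiral family $\C$.

By Lemma~\ref{generate} we may now choose a good subgroup $K<G_\C$. Let $H_1\in\C$, and let $H_2$ be any horizontal group. The surfaces of $H_1\cap K$ and $H_2\cap K$ give balanced lists in $M_K$, and their union gives a horizontal surface in $M_K$. Let $H_3<K$ be the horizontal group of this surface or of its orientable double cover. For $i=1,2$ some $K$--conjugate of $H_3$ touches $\pm H_i$. As $K$ preserves $\C$ and $-\C$, we conclude that $H_2\in\pm\C$. So $\pm\C$ are the only families, and $G_\C^\pm=G$.

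Suppose that $G_\C\ne G$, so that $\C\ne-\C$. Then $M_K$ has no non-orientable horizontal surface. For if it had one, an element of $K$ would conjugate the horizontal group of its orientable double cover to its negative. Let $J<G$ be the group of a closed orientable surface of genus at least two. By Lemma~\ref{neumann}, $J\cap K$ is the group of a horizontal surface. Conjugation by $J$ preserves this subgroup and its orientation, and hence its family. Thus $J<G_\C$.
\end{proof}

\begin{theorem}\label{closed}
For a closed, connected, orientable, aspherical 3--manifold $M$ the following are equivalent.
\begin{enumerate}
\item Some $\pi_1$--injective immersion of a closed connected surface into $M$ lifts to no connected finite cover of degree greater than one.
\item Some closed surface subgroup of $\pi_1(M)$ is not separable.
\item $M$ is not geometric, and $\pi_1(M)$ contains the group of a closed surface of negative Euler characteristic.
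\end{enumerate}
When these hold, the surface in (1) can be taken orientable unless $M$ has a connected double cover to which every closed orientable $\pi_1$--injective surface of genus at least two lifts. This exception arises only for graph manifolds.
\end{theorem}

\begin{proof}
A surface subgroup is proper, since $\pi_1(M)$ has cohomological dimension three. So (1) implies (2).

Geometric manifolds have LERF groups (see \cite[Theorem 1.3]{S1}). The other manifolds are Haken, so their abelian subgroups are separable \cite{Ham}, and hence so are their Klein bottle subgroups. Thus (2) implies (3).

Assume (3). If $M$ is not a graph manifold, use Theorem~\ref{special}. If it is, Lemmas~\ref{graph} and~\ref{dense} give a dense horizontal surface, which can be taken orientable when $G_\C=G$. When $G_\C\ne G$, the cover corresponding to $G_\C$ is the double cover in the statement.
\end{proof}

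\begin{remark}
The exception does occur. Take two copies of the circle bundle with orientable total space over the Klein bottle with one hole. Let $f_i$ be their fibres and $c_i$ the boundaries of sections. Form $M$ by gluing so that $c_1=c_2=c$ and $f_2=f_1+c$. The sections form a closed surface of Euler characteristic $-2$. Orienting the fibres, with $f_1$ matched to $f_2$, defines a good double cover $M_K$. It has two blocks and two tori, with $b_Z=1$ and $|k_v|=2$.

Here $Ba\ge0$ forces $Ba=0$. By \eqref{balance}, every curve of every horizontal surface in $M_K$ then has $\epsilon_v$ equal to the sign of $k_v$, and so lies in the same interval of slopes as $c$. An oriented horizontal surface in $M_K$ therefore crosses all the fibres with one sign. Touching preserves this sign and the covering involution reverses it, so $G_\C=K$.
\end{remark}

\section{The free subgroups}

In \cite{NW} a dense free subgroup is obtained by adding a well chosen generator to a smaller subgroup. In hyperbolic groups, adding long generators is the means by which Long \cite{Lo}, Niblo and Williams \cite{NWi} and Minasyan \cite{Mi} deduce separability properties from engulfing. The next lemma is a version of this idea for trees.

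Call an action on a tree \emph{irreducible} if it preserves no proper subtree, no end and no line, and the tree is unbounded. For such actions it is standard that every half-tree contains the axis of a hyperbolic element, and that any half-tree can be translated into any other.

\begin{lemma}\label{pingpong}
Let a finitely generated group $G$ act irreducibly on a tree $T$, with kernel $N$. Suppose that for some $k$ every path of length $k$ has finite pointwise stabiliser. Let $H$ be a finitely generated torsion free subgroup which preserves a proper subtree, and suppose that $\overline H\not\subset HN$. Then $G$ has a dense subgroup which is the free product of $H$ and a free group of finite rank.
\end{lemma}

\begin{proof}
Choose a proper subtree $T_0$ on which $H$ acts cocompactly. It contains no half-tree. Otherwise it would contain arbitrarily large balls of $T$, and so, by cocompactness, all of $T$. Thus its ends form a closed nowhere dense subset $\partial T_0$ of the space of ends $\partial T$.

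The ends fixed by an element $x\notin N$ also form a closed nowhere dense set. Otherwise $x$ fixes some half-tree $U$ pointwise. Let $h$ be hyperbolic with axis in $U$. It normalises the finite pointwise stabiliser of its axis, so some power $h^m$ with $m\geq1$ commutes with $x$. Then $x$ fixes $U\cup h^mU$, which is the whole vertex set.

Choose $g\in\overline H-HN$. Since $HN$ is a proper subgroup, $G$ has generators $s_1,\dots,s_n$ outside $HN$. The space $\partial T$ is completely metrisable and has no isolated points. By Baire's theorem there are ends $\xi_i,\eta_i$, $1\le i\le n$, each with stabiliser $N$, whose $G$--orbits are distinct and miss $\partial T_0$. The $4n$ ends
\[
\xi_i,\quad g\xi_i,\quad\eta_i,\quad s_i^{-1}\eta_i
\]
lie in distinct $H$--orbits and have trivial stabilisers in $H$.

Let $\zeta,\zeta'$ be among these ends, with half-tree neighbourhoods $U,U'$ at distance greater than $k$ from $T_0$. If $h\in H$ and $hU$ meets $U'$, then $h$ carries the first $k$ edges of the ray from $T_0$ to $\zeta$ onto those of the ray to $\zeta'$. As $H$ is torsion free, at most one $h$ does this. For that element $h\zeta\ne\zeta'$, unless $h=1$ and $\zeta=\zeta'$. We can therefore choose half-tree neighbourhoods $V_i$ of $\xi_i$ and $W_i$ of $\eta_i$ so small that all $H$--translates of all of
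\[
V_i,\quad gV_i,\quad W_i,\quad s_i^{-1}W_i
\]
are pairwise disjoint and miss $T_0$.

Choose $x_i\in G$ taking the complement of $W_i$ into $V_i$. Then $z_i=gx_is_i$ takes the complement of $s_i^{-1}W_i$ into $gV_i$. By ping-pong, every non-empty reduced word in the $H$--conjugates of the $x_i$ and $z_i$ moves $T_0$ off itself. Hence $\langle H,x_1,z_1,\dots,x_n,z_n\rangle$ is the free product of $H$ and a free group of rank $2n$. Its closure contains $g$, and so contains each $s_i=x_i^{-1}g^{-1}z_i$.
\end{proof}

\begin{theorem}\label{free}
Let $G$ be the fundamental group of a 3--manifold, and suppose that $G$ is finitely generated. Either $G$ is LERF, or it has a dense free subgroup of finite rank and infinite index. In particular $G$ has the engulfing property if and only if it is LERF.
\end{theorem}

\begin{proof}
A LERF group clearly has the engulfing property, so suppose that $G$ is not LERF. By Scott's core theorem \cite{Sc0} the manifold may be taken compact. Let $M^+$ be the manifold itself if it is orientable and its orientable double cover otherwise, with any boundary spheres capped off. Its group $G^+$ has index at most two in $G$, so it is not LERF.

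The sphere and disc decompositions express $G^+$ as a free product. Each factor is finite, infinite cyclic, or the one-ended group of a compact orientable irreducible manifold with incompressible boundary. Free products of LERF groups are LERF \cite{Bu}, so some factor $P=\pi_1(Q)$ of the last kind is not LERF.

By \cite[Theorem 1.2]{S2}, such a manifold $Q$ is not a Sol manifold, and its torus decomposition has two adjacent pieces (possibly equal) whose boundaries consist of tori. The same holds for every finite cover of $Q$. Replace any twisted $I$--bundle over the Klein bottle among the pieces of $Q$ by its core, and let $T_Q$ be the dual tree. The atoroidal pieces are hyperbolic, so as in Section 2 no non-trivial element of $P$ fixes a path of length three. The action of $P$ is irreducible.

Pass to a finite cover of $Q$ in which the decomposition surfaces are tori and there are at least two of them. (A double cover removes the Klein bottles, and a torus has disconnected preimage in a regular cover with non-abelian deck group.) In this cover take two adjacent pieces with toral boundary, and glue them along just one of the tori between them. This gives a non-geometric manifold with toral boundary whose group preserves a proper subtree of $T_Q$. By \cite[Theorem 1.3]{S1} that group contains a non-separable free subgroup $H$ of finite rank. Then $H$ is not separable in $G$ either.

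We now find a tree for $G$. If $P\ne G^+$ then $G$ has infinitely many ends. By Stallings' theorem it acts irreducibly on a tree with finite edge stabilisers. The one-ended group $P$, and hence $H$, fixes a vertex.

If $P=G^+$ then by the Poincar\'e conjecture we may take $Q=M^+$. The covering involution, if there is one, preserves the decomposition up to isotopy. So conjugation of $G^+$ by any element of $G$ is induced by an automorphism of $T_Q$. This automorphism is unique because the action is irreducible, and so the action extends to $G$. Paths of length three have pointwise stabilisers of order at most two.

In both cases the kernel $N$ is finite. It meets $G^+$ trivially, since $G^+$ is a non-trivial free product or is torsion free. As $\overline H<G^+$, we have $\overline H\cap HN=H\ne\overline H$. Lemma~\ref{pingpong} now gives a dense free subgroup of finite rank. It has infinite index because virtually free groups are LERF.
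\end{proof}

\begin{remark}
By Theorem~\ref{free} and \cite{S1}, a compact orientable irreducible 3--manifold with empty or toral boundary is geometric if and only if its group has the engulfing property. For example, a knot group fails to have it exactly when the knot is a satellite. The hypothesis of Theorem~\ref{special} and condition (3) of Theorem~\ref{closed} pass to finite covers, so in those manifolds every finite index subgroup is the closure of a surface subgroup. We have not tried to minimise the genus of the surfaces or the rank of the free groups.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Ag} \textbf{I Agol}, \emph{Criteria for virtual fibering}, J. Topol. 1 (2008) 269--284

\bibitem{Bu} \textbf{R\,G Burns}, \emph{On finitely generated subgroups of free products}, J. Austral. Math. Soc. 12 (1971) 358--364

\bibitem{DK} \textbf{G Duchamp}, \textbf{D Krob}, \emph{The lower central series of the free partially commutative group}, Semigroup Forum 45 (1992) 385--394

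\bibitem{Ha} \textbf{M Hall}, \emph{Coset representations in free groups}, Trans. Amer. Math. Soc. 67 (1949) 421--432

\bibitem{Ham} \textbf{E Hamilton}, \emph{Abelian subgroup separability of Haken 3--manifolds and closed hyperbolic $n$--orbifolds}, Proc. London Math. Soc. 83 (2001) 626--646

\bibitem{KL} \textbf{M Kapovich}, \textbf{B Leeb}, \emph{3--manifold groups and nonpositive curvature}, Geom. Funct. Anal. 8 (1998) 841--852

\bibitem{LRS} \textbf{J-F Lafont}, \textbf{Z Rao}, \textbf{H Sun}, \emph{Surface subgroups with prescribed finite quotients}, arXiv:2611.13458

\bibitem{LW} \textbf{J\,C Lennox}, \textbf{J\,S Wilson}, \emph{On products of subgroups in polycyclic groups}, Arch. Math. 33 (1979) 305--309

\bibitem{Liu} \textbf{Y Liu}, \emph{A characterization of virtually embedded subsurfaces in 3--manifolds}, Trans. Amer. Math. Soc. 369 (2017) 1237--1264

\bibitem{Lo} \textbf{D\,D Long}, \emph{Engulfing and subgroup separability for hyperbolic groups}, Trans. Amer. Math. Soc. 308 (1988) 849--859

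\bibitem{Mi} \textbf{A Minasyan}, \emph{On residual properties of word hyperbolic groups}, J. Group Theory 9 (2006) 695--714

\bibitem{Ne} \textbf{W\,D Neumann}, \emph{Immersed and virtually embedded $\pi_1$--injective surfaces in graph manifolds}, Algebr. Geom. Topol. 1 (2001) 411--426

\bibitem{Ni} \textbf{G\,A Niblo}, \emph{Separability properties of free groups and surface groups}, J. Pure Appl. Algebra 78 (1992) 77--84

\bibitem{NWi} \textbf{G\,A Niblo}, \textbf{B\,T Williams}, \emph{Engulfing in word-hyperbolic groups}, Algebr. Geom. Topol. 2 (2002) 743--755

\bibitem{NW} \textbf{G\,A Niblo}, \textbf{D\,T Wise}, \emph{The engulfing property for 3--manifolds}, Geom. Topol. Monogr. 1 (1998) 413--418

\bibitem{PW1} \textbf{P Przytycki}, \textbf{D\,T Wise}, \emph{Graph manifolds with boundary are virtually special}, J. Topol. 7 (2014) 419--435

\bibitem{PW2} \textbf{P Przytycki}, \textbf{D\,T Wise}, \emph{Mixed 3--manifolds are virtually special}, J. Amer. Math. Soc. 31 (2018) 319--347

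\bibitem{RW} \textbf{J\,H Rubinstein}, \textbf{S Wang}, \emph{$\pi_1$--injective surfaces in graph manifolds}, Comment. Math. Helv. 73 (1998) 499--515

\bibitem{Sc0} \textbf{G\,P Scott}, \emph{Compact submanifolds of 3--manifolds}, J. London Math. Soc. 7 (1973) 246--250

\bibitem{Sc} \textbf{G\,P Scott}, \emph{Subgroups of surface groups are almost geometric}, J. London Math. Soc. 17 (1978) 555--565

\bibitem{Sh} \textbf{S Shepherd}, \emph{Imitator homomorphisms for special cube complexes}, arXiv:2107.10925

\bibitem{S1} \textbf{H Sun}, \emph{Non-LERFness of arithmetic hyperbolic manifold groups and mixed 3--manifold groups}, Duke Math. J. 168 (2019) 655--696

\bibitem{S2} \textbf{H Sun}, \emph{A characterization on separable subgroups of 3--manifold groups}, J. Topol. 13 (2020) 187--236

\bibitem{Th} \textbf{W\,P Thurston}, \emph{A norm for the homology of 3--manifolds}, Mem. Amer. Math. Soc. 59 (1986) no. 339, 99--130

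\end{thebibliography}

\end{document}
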